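# Dynamical phase transitions in interacting lattice Fermion systems at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Loschmidt amplitude of a quench between two translation-invariant, finite-range Fermion Hamiltonians in any dimension. The initial state is a Gibbs state at any positive temperature or a quasi-free product state. The main result is that dynamical phase transitions of free Fermions survive interactions. Suppose that a critical time of the free quench satisfies a crossing condition, which holds generically at the first critical time of a two-band model. Then, for every sufficiently weak number-conserving interaction of finite range, the dynamical free energy fails to be real analytic near that time. For quenches in which a symmetry rules out this condition, we prove that zeros of the amplitude accumulate on the real time axis whenever a dynamical Luttinger volume is not an integer. Both results rest on a construction of the dynamical free energy that is valid at all times and for interactions of any strength.

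*Keywords and phrases.* Dynamical phase transition, Loschmidt amplitude, Fisher zeros, Hubbard model, transfer operator, tree expansion.

## 1 Introduction

### 1.1 Introductory remarks

A dynamical phase transition (DPT), in the sense of Heyl, Polkovnikov and Kehrein [13], is a singularity in time of the exponential decay rate of a return amplitude. At inverse temperature $\beta$ the function in question is

$$t\mapsto\lim_{\Lambda}\frac1{|\Lambda|}\log\left|\frac{\operatorname{Tr}(e^{-\beta H}e^{-itH'})}{\operatorname{Tr}e^{-\beta H}}\right|.\tag{1.1}$$

For quadratic Hamiltonians it is an explicit integral, and its singularities are well understood [3, 12, 22, 27]. Kashima [16] went beyond the quadratic case by computing (1.1) for the weakly coupled BCS Hamiltonian $H$ and $H'=-S_z$. He found second order transitions. In that model the interaction is of mean-field type and $H'$ commutes with $H$.

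A basic question of the subject is whether the transitions of free Fermions persist under short-range interactions, for a general quench [11]. In one dimension there is numerical and perturbative evidence [2, 15, 18]. For interacting systems in higher dimensions there are numerical studies [5, 8] and special quenches that reduce to classical Ising partition functions [10]. Rigorous tools include the exclusion of DPTs at short times [28] and the theory of zeros at first order transitions [4]. We know of no proof that the free Fermion transitions are stable when $d\ge2$.

There are two obstacles. First, the weights are complex, so the usual proofs that the infinite-volume limit exists do not apply. Second, for $d\ge2$ the critical times of the free system typically fill intervals. On such an interval the covariance is singular at some momenta, and no single-scale expansion converges.

We overcome both obstacles without expanding inside the critical interval. The argument has three steps.

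1. The spatial transfer operator has an explicitly bounded Hilbert–Schmidt norm. By Weyl's inequality, the amplitude in one finite box therefore bounds the infinite-volume free energy from below. It follows that a weak interaction cannot lower the free energy much, even at critical times.
2. An imaginary vector potential removes the singularity of the covariance. This continues the interacting free energy analytically from the non-critical side into the critical interval.
3. Without interaction, the continuation lies strictly below the true free energy. By the first step this remains true at weak coupling. Hence the free energy is not analytic.

Transfer matrices for Loschmidt amplitudes were used in one dimension by Andraschko and Sirker [2]. The imaginary vector potential is that of Hatano and Nelson [9]. Our comparison of two branches is suggested by the role of the Ronkin function in the dimer model [17]. The tree expansion and its determinant bound are standard [1, 6, 19, 26]. The theorem on zeros is an analogue of the filling constraints of [20, 23], and its invariant is related to the order parameter of [7].

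Subsection 1.2 contains the statements. In Section 2 we prove the existence of the transitions, taking the results on the infinite-volume limit for granted, and treat specific models. Those results are proved in Section 3, which does not depend on the arguments of Section 2.

### 1.2 The main results

Fix $d,b,R\in\mathbb N$. A *box* is a set $\Lambda=\prod_{j=1}^d\{0,\dots,L_j-1\}$ with $L_j\ge3R$. We put $\ell=\min_jL_j$, and $\Lambda\to\infty$ means $\ell\to\infty$. A box is *divisible* if $R$ divides every $L_j$. For $R=1$ this is no restriction.

Let $\psi_{x\rho}$, with $x\in\Lambda$ and $\rho\in\{1,\dots,b\}$, be Fermionic annihilation operators. The index $\rho$ includes spin. We impose antiperiodic boundary conditions $\psi_{x+L_je_j,\rho}=-\psi_{x\rho}$, so the momentum lattice is

$$\Lambda^*=\prod_{j=1}^d\frac{2\pi}{L_j}\left\{\tfrac12,\tfrac32,\dots,L_j-\tfrac12\right\}.$$

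The symbol $\int dk$ denotes the normalized integral over $[0,2\pi]^d$.

An *interaction* is a linear combination $\Phi=\sum_X\Phi_XX$ of monomials

$$X=\psi^*_{x_1\rho_1}\cdots\psi^*_{x_p\rho_p}\psi_{y_p\eta_p}\cdots\psi_{y_1\eta_1},\qquad x_i,y_i\in\{0,\dots,R\}^d,\quad1\le p\le P:=b(R+1)^d.\tag{1.2}$$

We set $\|\Phi\|=\sum_X|\Phi_X|$ and $H_\Lambda(\Phi)=\sum_{x\in\Lambda}\tau_x\Phi$, where $\tau_x$ is translation by $x$. Unless stated otherwise, these operators are assumed self-adjoint. The class contains the Hubbard interaction, pair hopping, and every other translation-invariant, number-conserving interaction of finite range.

For a $b\times b$ matrix $0\le N\le1$, let $\varrho$ be the gauge-invariant quasi-free density matrix with $\operatorname{Tr}(\varrho\,\psi^*_{y\eta}\psi_{x\rho})=\delta_{xy}N(\rho,\eta)$. We consider either of the following cases.

- $\beta>0$ and $N=\frac12$. The initial state is a Gibbs state.
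- $\beta=0$ and $N$ is arbitrary. The initial state is a product state, which is pure if $N$ is a projection.

For $t\in\mathbb C$ define

$$Z_\Lambda(t)=\operatorname{Tr}\big(\varrho\,e^{-\beta H_\Lambda(\Phi)}e^{-itH_\Lambda(\Phi')}\big),\qquad f_\Lambda(t)=\frac{\log|Z_\Lambda(t)|}{|\Lambda|},\qquad f(t)=\limsup_{\substack{\Lambda\to\infty\\ \text{divisible}}}f_\Lambda(t).$$

We call $f$ the *dynamical free energy*. The normalization in (1.1) only subtracts a constant. Put

$$\kappa(t)=\beta\|\Phi\|+|t|\,\|\Phi'\|,\qquad q_\Lambda(t)=\frac{\kappa(t)|\Lambda|-\log|Z_\Lambda(t)|}{\prod_j(L_j-2R)}\in[0,\infty].$$

**Theorem 1.1.** *Let $\Phi,\Phi'$ be arbitrary interactions.*

(i) *For every $t\in\mathbb C$,*
$$f(t)=\kappa(t)-\inf_{\Lambda\ \mathrm{divisible}}q_\Lambda(t).$$
*In particular, $f$ is lower semicontinuous in $(t,\Phi,\Phi')$.*

(ii) *There is a sequence of divisible boxes $\Lambda_n\to\infty$ such that $f_{\Lambda_n}\to f$ in $L^1_{\rm loc}(\mathbb R)$ and in $L^1_{\rm loc}(\mathbb C)$. The function $f$ agrees almost everywhere in $\mathbb C$ with a subharmonic function.*

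From now on $\Phi=\Phi_0+V$ and $\Phi'=\Phi_0'+V'$, where $\Phi_0,\Phi_0'$ are fixed and quadratic. Their symbols are denoted by $E(k),E'(k)$, with $\psi^*_{x\rho}\psi_{y\eta}$ contributing $e^{ik\cdot(y-x)}$ to the entry $(\rho,\eta)$. Set $v=\|V\|+\|V'\|$ and

$$D(k,t)=\det\big(1-N+Ne^{-\beta E(k)}e^{-itE'(k)}\big),\qquad f_0(t)=\int dk\,\log|D(k,t)|.$$

The function $D$ is entire, and $D(k,0)>0$ for real $k$. A real time $t$ is *critical* if $D(\cdot,t)$ has a real zero, and *regular* otherwise.

**Theorem 1.2.**

(i) *As $v\to0$, $f\to f_0$ in $L^1_{\rm loc}(\mathbb R)$ and in $L^1_{\rm loc}(\mathbb C)$.*

(ii) *Let $J$ be a compact set of regular times. For small $v$, no $Z_\Lambda$ vanishes in a fixed complex neighborhood of $J$. There $f_\Lambda\to f$ along all boxes, and $f$ is real analytic.*

**Definition 1.3.** A critical time $t_*$ is *directed* if the following hold.

- It is an endpoint of an open interval of regular times.
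- We can write $D=G^m$, with $m\in\mathbb N$ and $G$ entire and periodic in $k$, and there is $a\in\mathbb R^d$ such that
$$\operatorname{Im}\big(a\cdot\nabla_kG\;\overline{\partial_tG}\big)(k,t_*)>0\quad\text{for every real }k\text{ with }G(k,t_*)=0.\tag{1.3}$$

The power $m$ allows for spin degeneracy. Condition (1.3) says that, along the direction $a$, all zeros in complex momentum cross the real axis from the same side. The main theorem is the following.

**Theorem 1.4.** *Let $t_*$ be a directed critical time and let $\varepsilon>0$.*

(i) *There is $v_0>0$ such that, for all $V,V'$ with $v\le v_0$, the function $f$ is not real analytic on $(t_*-\varepsilon,t_*+\varepsilon)$. It does not even agree there almost everywhere with a real analytic function.*

(ii) *Let $\Lambda_n\to\infty$ be any prescribed sequence of boxes, for example the cubes. Fix $V,V'$ and replace them by $gV,gV'$. The set of $g\in\mathbb R$ for which $\limsup_nf_{\Lambda_n}$ is real analytic on $(t_*-\varepsilon,t_*+\varepsilon)$ has Lebesgue density zero at $g=0$.*

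A symmetry such as $D(-k,t)=D(k,t)$ excludes (1.3). For such quenches we use the other standard signature of a DPT, namely zeros of $Z_\Lambda$ approaching the real axis.

Let $T>0$ be regular, and assume that $D(k,\cdot)$ has no zero in $[0,T]$ for almost every real $k$. For these $k$, let $\theta(k,t)$ be the argument of $D(k,t)$ that is continuous in $t$ and vanishes at $t=0$. It is bounded, by Hurwitz's theorem and compactness in $k$. Let $\theta_T(k)$ be an argument of $D(k,T)$ that is continuous in $k\in\mathbb R^d$. The *dynamical Luttinger volume*

$$\nu=\frac1{2\pi}\int dk\,\big(\theta(k,T)-\theta_T(k)\big)$$

is well defined modulo $\mathbb Z$.

**Theorem 1.5.** *Assume that $\nu\notin\mathbb Z$. If $v$ is sufficiently small, there are boxes $\Lambda_n\to\infty$ and zeros $t_n$ of $Z_{\Lambda_n}$ that converge to a point of $[0,T]$.*

**Remark 1.6.** The boxes in Theorem 1.1 (ii) may be very elongated. We do not prove convergence along cubes inside a critical interval, which is the reason for including Theorem 1.4 (ii). Dependence of the rate function on boundary conditions is already an issue for free Fermions [21]. We also do not determine the order of the singularity.

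## 2 Analysis of the dynamical free energy

For $z\in\mathbb C^d$, let $\Phi^z$ be obtained by multiplying the coefficient of the monomial (1.2) by $\exp\big(iz\cdot\sum_i(y_i-x_i)\big)$. The symbol of $\Phi_0^z$ is $E(k+z)$. Let $Z_\Lambda(t,z)$ be the amplitude defined by $\Phi^z$ and $\Phi'^z$.

In this section we use Theorems 1.1 and 1.2 and the following proposition, which is proved in Subsection 3.2.

**Proposition 2.1.** *Let $\mathcal K\subset\mathbb C\times\mathbb R^d$ be compact. Assume that $D(k+iy,t)\ne0$ for all $(t,y)\in\mathcal K$ and $k\in\mathbb R^d$. Then there are an open set $\mathcal O\supset\mathcal K$ and constants $v_0,c,C>0$ with the following property.*

*For all $V,V'$ with $v<v_0$, self-adjoint or not, there are holomorphic functions $\varphi_\Lambda,\varphi$ on $\{(t,z):(t,\operatorname{Im}z)\in\mathcal O\}$ such that*

$$Z_\Lambda(t,z)=e^{|\Lambda|\varphi_\Lambda(t,z)}\prod_{k\in\Lambda^*}D(k+z,t),$$

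$$|\varphi|\le Cv,\qquad|\varphi_\Lambda-\varphi|\le Ce^{-c\sqrt\ell},\qquad\nabla_z\varphi=0.$$

*These functions are also holomorphic in the coefficients of $V,V'$.*

### 2.1 Phase transitions

Let $t_*$ be directed. Replacing $(\Phi',t,a)$ by $(-\Phi',-t,-a)$ if necessary, we assume that the regular interval lies to the left of $t_*$. Condition (1.3) is open and homogeneous in $a$, so we may also assume that $a\in\mathbb Z^d$.

**Lemma 2.2.** *There is $\eta_0>0$ such that the following hold for all small $\varepsilon>0$, with $I=[t_*-\varepsilon,t_*+\varepsilon]$.*

(i) *For real $k$, we have $D(k+i\eta a,t)\ne0$ if $\eta=\eta_0$ and $t\in I$, and also if $0\le\eta\le\eta_0$ and $t_*-\varepsilon\le t<t_*$.*

(ii) *There is a real analytic function $f_0^\sharp$ on $I$ such that $f_0=f_0^\sharp$ on $[t_*-\varepsilon,t_*)$ and $f_0>f_0^\sharp$ on $(t_*,t_*+\varepsilon]$.*

*Proof.* (i): Let $k_0$ be a real zero of $G(\cdot,t_*)$. By (1.3) and the implicit function theorem, the solutions of $G(k+sa,t)=0$ near $(k,s,t)=(k_0,0,t_*)$ form an analytic graph $s=\sigma(k,t)$. At $(k_0,t_*)$,

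$$\operatorname{Im}\partial_t\sigma=\frac{\operatorname{Im}(a\cdot\nabla_kG\;\overline{\partial_tG})}{|a\cdot\nabla_kG|^2}>0.\tag{2.1}$$

For real $k$ near $k_0$ and $t<t_*$ near $t_*$, the number $\sigma(k,t)$ is not real, because $t$ is regular. By connectedness and (2.1), $\operatorname{Im}\sigma<0$ there. Hence $\operatorname{Im}\sigma\le0$ for $t\le t_*$.

The real zeros of $G(\cdot,t_*)$ form a compact subset of the torus. It follows that there are $\eta_0,\varepsilon_1>0$ such that $G(k+i\eta a,t)\ne0$ for all real $k$, $0<\eta\le\eta_0$ and $t_*-\varepsilon_1\le t\le t_*$. By compactness again, for $\eta=\eta_0$ this persists slightly beyond $t_*$. The case $\eta=0$, $t<t_*$ holds by assumption.

(ii): For real $k$ and $t\in I$, the entire function $s\mapsto D(k+sa,t)$ is $2\pi$-periodic. By Jensen's formula,

$$J_{k,t}(\eta)=\frac1{2\pi}\int_0^{2\pi}\log|D(k+(r+i\eta)a,t)|\,dr$$

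is convex and piecewise linear with integer slopes. The slope jumps exactly at the imaginary parts of the zeros. By (i) and continuity, the slope $m_0$ at $\eta_0$ does not depend on $(k,t)$. Thus

$$J_{k,t}(0)\ge J_{k,t}(\eta_0)-m_0\eta_0,\tag{2.2}$$

with equality if and only if there is no zero with $0<\operatorname{Im}s<\eta_0$.

Integration of (2.2) over $k$ gives $f_0\ge f_0^\sharp$, where

$$f_0^\sharp(t)=\int dk\,\log|D(k+i\eta_0a,t)|-m_0\eta_0.$$

By (i), this function is real analytic on $I$ and equality holds for $t<t_*$. If $\varepsilon$ is small and $t_*<t\le t_*+\varepsilon$, then (2.1) gives $0<\operatorname{Im}\sigma(k,t)<\eta_0$ for $k$ in a neighborhood of $k_0$. For these $k$, inequality (2.2) is strict. ∎

*Proof of Theorem 1.4.* We may take $\varepsilon$ as small as Lemma 2.2 requires. Put

$$I'=[t_*-\varepsilon,t_*-\varepsilon/2],\qquad\gamma=\int_I(f_0-f_0^\sharp)\,dt>0.$$

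Apply Proposition 2.1 to

$$\mathcal K=\big(I\times\{\eta_0a\}\big)\cup\big(I'\times\{\eta a:0\le\eta\le\eta_0\}\big).$$

The function $f^\sharp(t)=f_0^\sharp(t)+\operatorname{Re}\varphi(t,i\eta_0a)$ is real analytic on $I$. For $t\in I'$ we have $\varphi(t,i\eta_0a)=\varphi(t,0)$, since $\nabla_z\varphi=0$. Therefore

$$\lim_{\Lambda\to\infty}f_\Lambda(t)=f_0(t)+\operatorname{Re}\varphi(t,0)=f^\sharp(t)\qquad(t\in I').\tag{2.3}$$

(i): Suppose that $f$ agrees almost everywhere in $I$ with a real analytic function. By (2.3) and the identity theorem, that function is $f^\sharp$, so $\int_I(f-f^\sharp)\,dt=0$. But Theorem 1.2 (i) and the bound $|\varphi|\le Cv$ show that this integral tends to $\gamma$ as $v\to0$. This is a contradiction for small $v$.

(ii): For complex $g$ in a small disc, set

$$y_n(g)=\int_I(f_{\Lambda_n}-f^\sharp)\,dt,$$

computed with $gV,gV'$. These functions are subharmonic and uniformly bounded above. Moreover, $y_n(0)\to\gamma$ by Lemma 3.5 (iv).

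Let $y$ be the upper semicontinuous regularization of $\limsup_ny_n$. By the Brelot–Cartan theorem [24, Section 3.4], $y$ is subharmonic and equals $\limsup_ny_n$ outside a polar set. We have $y(0)\ge\gamma$.

If $\limsup_nf_{\Lambda_n}$ is real analytic for some $g$, it equals $f^\sharp$ by (2.3). Fatou's lemma then gives $\limsup_ny_n(g)\le0$. A polar set meets $\mathbb R$ in a null set, so it suffices to show that $\{g\in\mathbb R:y(g)\le0\}$ has density zero at $0$.

The averages $\frac1{2r}\int_{-r}^r\log|1-g/\zeta|\,dg$ are bounded below uniformly in $r>0$ and $\zeta\ne0$, and they tend to $0$ as $r\to0$. Hence the Riesz decomposition of $y$ and Fatou's lemma give

$$\liminf_{r\to0}\frac1{2r}\int_{-r}^ry(g)\,dg\ge y(0).$$

Also $\sup_{|g|\le r}y\le y(0)+o(1)$. Since $y(0)>0$, the proportion of $[-r,r]$ on which $y\le0$ tends to zero. ∎

**Remark 2.3.** Suppose that $E,E'$ depend only on $k_1$, while $V,V'$ are arbitrary and may include hopping in the other directions. Then the times slightly to the right of $t_*$ are regular, by (2.1). For small $v$, the limit along all boxes exists near the right end of $I$ and exceeds $f^\sharp$ there. So in this case non-analyticity holds along every sequence of boxes and for all small couplings.

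### 2.2 Zeros near the real time axis

*Proof of Theorem 1.5.* In small discs around $0$ and $T$ we can write $D(k,t)=\exp(iw\cdot k+\lambda(k,t))$, where $w\in\mathbb Z^d$ and $\lambda$ is analytic and periodic in $k$. Choose the exponent to be real at $t=0$ and to have imaginary part $\theta_T$ at $t=T$.

The Riemann sum over $\Lambda^*$ is exact for the linear term and exponentially accurate for $\lambda$. So Proposition 2.1 gives holomorphic functions $F_0,F_T$ on these discs such that

$$Z_\Lambda(t)=\exp\Big(|\Lambda|\big(F_\alpha(t)+O(e^{-c\sqrt\ell})\big)\Big),\qquad\alpha\in\{0,T\}.\tag{2.4}$$

Put $\Theta(t)=\int dk\,\theta(k,t)$. For some $\varepsilon>0$ independent of $V,V'$,

$$\operatorname{Im}F_0=\Theta+O(v)\ \text{ on }[0,\varepsilon],\qquad\operatorname{Im}F_T=\Theta-2\pi\nu+O(v)\ \text{ on }[T-\varepsilon,T].\tag{2.5}$$

Suppose that the conclusion fails for a sequence of pairs $(V,V')$ with $v\to0$. For each pair there is then a bounded convex neighborhood $W\subset\mathbb C$ of $[0,T]$ in which $Z_\Lambda\ne0$ for all large $\ell$.

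*Step 1: quantization.* Fix one pair. Let $F_\Lambda=|\Lambda|^{-1}\log Z_\Lambda$ on $W$, with the branch given by (2.4) near $0$. Since $\operatorname{Re}F_\Lambda\le\kappa$, the Borel–Carathéodory inequality shows that these functions are locally uniformly bounded. By Vitali's theorem they converge to a holomorphic extension $F$ of $F_0$, and $f=\operatorname{Re}F$ on $W$.

By the two-constants theorem, $F_\Lambda-F=O(e^{-c'\sqrt\ell})$ on $[0,T]$ for some $c'>0$. Comparing with (2.4) on cubes of side $L$, we find

$$\exp\big(L^d(F(t)-F_T(t))\big)\to1\qquad(T-\varepsilon\le t\le T).$$

Write $F(t)-F_T(t)=2\pi ij$. Then $j$ is real and $L^dj\to0$ in $\mathbb R/\mathbb Z$. The $d$-th finite difference in $L$ gives $d!\,j\in\mathbb Z$. Taking $L$ coprime to $d!$ then gives $j\in\mathbb Z$. By continuity, $j$ does not depend on $t$.

*Step 2: comparison with the free phase.* Take $\chi_1\in C_c^\infty((0,T))$ equal to $1$ on $[\varepsilon,T-\varepsilon]$, and $\chi_2\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Put $\chi(t+is)=\chi_1(t)\chi_2(s)$. By (2.5) and Step 1,

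$$\int_0^T\chi_1'\,(\operatorname{Im}F-\Theta)\,dt=2\pi(\nu-j)+O(v).\tag{2.6}$$

Let $\mu$ and $\mu_0$ be the distributional Laplacians of $f$ and $f_0$. They are positive measures. Green's formula in the upper half-plane $\mathbb C_+$ and the Cauchy–Riemann equations give

$$\int_0^T\chi_1'\operatorname{Im}F\,dt=\int_{\mathbb C_+}f\,\nabla^2\chi-\int_{\mathbb C_+}\chi\,d\mu.\tag{2.7}$$

The same identity holds for $\log D(k,\cdot)$ for almost every $k$. Integrating over $k$, we obtain (2.7) with $(\Theta,f_0,\mu_0)$ in place of $(\operatorname{Im}F,f,\mu)$.

Now let $v\to0$. By Theorem 1.2 (i), $f\to f_0$ in $L^1_{\rm loc}(\mathbb C)$, and hence $\mu\to\mu_0$ vaguely. Our assumption on $D$ gives $\mu_0([0,T])=0$, so both terms on the right of (2.7) converge to their free values. Thus the left side of (2.6) tends to $0$. This contradicts $\nu\notin\mathbb Z$. ∎

### 2.3 Study of specific models

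#### 2.3.1 Two-band models

Let $b=4$, $\beta>0$, and

$$E=(\mathbf h\cdot\boldsymbol\sigma)\otimes1_2,\qquad E'=(\mathbf h'\cdot\boldsymbol\sigma)\otimes1_2.$$

Here $\boldsymbol\sigma$ is the vector of Pauli matrices, and $\mathbf h,\mathbf h'$ are nowhere vanishing trigonometric polynomials with values in $\mathbb R^3$. Then $D=G^2$, where

$$2G=1+\cosh(\beta|\mathbf h|)\cos(t|\mathbf h'|)+i\sinh(\beta|\mathbf h|)\sin(t|\mathbf h'|)\frac{\mathbf h\cdot\mathbf h'}{|\mathbf h||\mathbf h'|}.\tag{2.8}$$

We assume that $\mathbf h\cdot\mathbf h'$ changes sign. For $d=2$ this is forced if the two Chern numbers differ in absolute value [27]. Put

$$\Sigma=\{k:\mathbf h\cdot\mathbf h'=0\},\qquad\zeta(k)=\arccos\big(-1/\cosh(\beta|\mathbf h|)\big)\in(\pi/2,\pi).$$

**Proposition 2.4.** *The first positive critical time is $t_*=\min_\Sigma\zeta/|\mathbf h'|$. It is directed if the vectors $\nabla(\mathbf h\cdot\mathbf h')$ at the minimizers lie in a common open half-space bounded by a hyperplane through the origin. This condition is open. It can always be achieved by an arbitrarily small change of $\mathbf h'$ that raises the range by at most one.*

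*Proof.* By (2.8), $G=0$ if and only if $k\in\Sigma$ and $t|\mathbf h'|\in\pm\zeta+2\pi\mathbb Z$. At a zero with $t=t_*$, the derivative $\partial_tG$ is real and negative, and $\operatorname{Im}\nabla_kG$ is a positive multiple of $\nabla(\mathbf h\cdot\mathbf h')$. This proves the first two claims.

Under the stated condition the minimizers are regular points of $\Sigma$. The minimizers for a nearby pair are therefore close to the original ones, and the same half-space works.

For the last claim, replace $\mathbf h'$ by $\mathbf h'+\delta\mathbf h$. By Sard's theorem, for almost every $\delta$ the gradient of $\mathbf h\cdot\mathbf h'$ then has no zero on $\Sigma$. Pick a minimizer $k^0$ and multiply $\mathbf h'$ by $1+\delta'\sum_j\cos(k_j-k_j^0)$, with $\delta'>0$ small. This leaves $\Sigma$ unchanged and makes $k^0$ the only minimizer. ∎

An explicit nearest-neighbor example in any dimension is

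$$\mathbf h=(0,0,1),\qquad\mathbf h'=\Big(d+1+\sum_j\sin k_j,\ 0,\ \sum_j\cos k_j\Big).$$

The only minimizer is $(\pi/2,\dots,\pi/2)$, and $t_*=\arccos(-1/\cosh\beta)/(2d+1)$ is directed. Hence the corresponding two-band Hubbard model has a DPT at any given positive temperature, for all sufficiently small couplings of either sign. The same holds for the pure product state that fills the lower orbital, with $t_*=\pi/(4d+2)$. In that case $G=\cos(t|\mathbf h'|)+i\sin(t|\mathbf h'|)h_3'/|\mathbf h'|$.

For a time-reversal invariant example, keep $\mathbf h$ and take

$$\mathbf h'=\Big(c_0,\ 0,\ c_1+\sum_j\cos k_j\Big),\qquad0<|c_1|<d.$$

For large $c_0$ there is $T$ with $Tc_0>\zeta$ and $T\max|\mathbf h'|<\pi$. For $0<t\le T$, $\operatorname{Im}G$ has the sign of $\mathbf h\cdot\mathbf h'$, and $G(k,T)<0$ on the null set $\Sigma$. So $T$ is regular and $G(\cdot,T)$ has a continuous argument in $(0,2\pi)$. It follows that

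$$\nu=-2\int dk\,1_{\mathbf h\cdot\mathbf h'<0}\notin\mathbb Z,$$

and Theorem 1.5 applies.

#### 2.3.2 Imaginary magnetic field

Let $b=2$ and $H_\Lambda(\Phi')=-S_z$, and suppose that $V$ conserves $S_z$. Then $Z_\Lambda(t)$ is a constant multiple of $\operatorname{Tr}e^{-\beta H+itS_z}$. This is the quantity studied in [16], now with a short-range interaction.

Take $E=\operatorname{diag}(e(k)-\lambda,e(k)+\lambda)$, with a non-constant dispersion relation $e$ and a real field $\lambda>0$. Then

$$4D=\big(1+e^{-\beta(e-\lambda)+it/2}\big)\big(1+e^{-\beta(e+\lambda)-it/2}\big).$$

The time $T=4\pi$ is regular. As $t$ runs from $0$ to $T$, the first factor winds once if $e<\lambda$, and the second winds once backwards if $e<-\lambda$. Hence $\nu=\int dk\,1_{|e|<\lambda}$.

Suppose that this volume lies strictly between $0$ and $1$. By Theorem 1.5, at any given temperature and weak coupling the zeros accumulate at a real time. By Theorem 1.2 (ii), this time tends to $2\pi$ as $v\to0$.

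## 3 Derivation of the infinite-volume limit

### 3.1 Properties of covariances

In Subsections 3.1 and 3.2, $V$ and $V'$ need not be self-adjoint, and $(t,\operatorname{Im}z)$ ranges over a bounded set. Constants $c,C$ do not depend on $\Lambda,V,V'$.

Regard $E=E(k+z)$ and $E'=E'(k+z)$ as Fourier multipliers on the one-particle space, and set

$$U(s)=\begin{cases}e^{-istE'}&(0\le s\le1),\\ e^{-(s-1)\beta E}e^{-itE'}&(1\le s\le2),\end{cases}\qquad B=1-N+NU(2).$$

Then $\det B=\prod_{k\in\Lambda^*}D(k+z,t)$. When $B$ is invertible, define the covariance

$$\mathcal C(s,s')=U(s)\big(B^{-1}NU(2)-1_{s>s'}\big)U(s')^{-1}.$$

Let $\Gamma$ denote second quantization. For $0<N<1$ we have

$$\varrho\,\Gamma(U(2))=\det(1-N)\,\Gamma\big(N(1-N)^{-1}U(2)\big).$$

The trace of this operator is $\det B$. The associated normalized functional obeys Wick's rule with two-point matrix $B^{-1}NU(2)$. Both statements extend to all $N$ by continuity.

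A *vertex* is a triple $\xi=(s,x,X)$, with $s\in[0,2]$, $x\in\Lambda$ and $X$ a monomial. Its weight $w(\xi)$ is $-it(V'^z)_X$ for $s<1$ and $-\beta(V^z)_X$ for $s>1$. We write $\int d\xi$ for the integral over $s$ together with the sums over $x$ and $X$. Thus $\int d\xi\,|w|\le Cv|\Lambda|$. The Dyson series and Wick's rule give

$$Z_\Lambda(t,z)=\det B\sum_{n\ge0}\frac1{n!}\int\prod_{\alpha=1}^nd\xi_\alpha\,w(\xi_\alpha)\,\det\mathcal C_\xi.\tag{3.1}$$

The matrix $\mathcal C_\xi$ has size at most $Pn$. Its rows correspond to the annihilation operators of the vertices and its columns to the creation operators. Its entries are the matrix elements of $\mathcal C(s,s')$ at the corresponding times, sites and orbitals.

**Lemma 3.1.** *Let $\mathcal C_{ij}=\langle\delta_i,\mathcal C(s_i,s_j')\delta_j'\rangle$ for $1\le i,j\le p$, where $\delta_i,\delta_j'$ are unit vectors of the one-particle space. For unit vectors $u_i,u_j'$ of any Hilbert space and $0<\delta\le1$,*

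$$|\det(\langle u_i,u_j'\rangle\mathcal C_{ij})|\le C^p(1+\|B^{-1}\|)^p,\tag{3.2}$$

$$|\det B|\,|\det(\mathcal C_{ij})|\le(C/\delta)^p\det(|B|+\delta).\tag{3.3}$$

*Proof.* The vectors $\phi_i=U(s_i)^*\delta_i$ and $\phi_j'=U(s_j')^{-1}\delta_j'$ have bounded norms, and

$$\mathcal C_{ij}=\langle\phi_i,B^{-1}NU(2)\phi_j'\rangle-1_{s_i>s_j'}\langle\phi_i,\phi_j'\rangle.$$

The determinant is a signed sum of at most $4^p$ terms. Each is an $r\times r$ minor of the first matrix times the complementary minor of the second.

Up to sign, a minor of the second matrix is the vacuum expectation of a time-ordered product of annihilation operators of the $\phi_i$ and creation operators of the $\phi_j'$. At equal times the creation operators stand to the left. The minor is therefore bounded by the product of the norms of these vectors, as in [26].

An $r\times r$ minor of the first matrix is at most $C^r\|\wedge^rB^{-1}\|$. If this norm is nonzero, then $|\det B|\,\|\wedge^rB^{-1}\|$ is the product of all but the $r$ smallest singular values of $B$. That product is at most $\delta^{-r}\det(|B|+\delta)$, which proves (3.3).

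For (3.2), use the vectors $\phi_i\otimes u_i$ and $\phi_j'\otimes u_j'$, and bound the exterior power by $\|B^{-1}\|^r$. ∎

**Lemma 3.2.** *Let $B(k,t)$ be the symbol of $B$ at $z=0$. For $t$ in a bounded subset of $\mathbb C$ and $0<\delta\le1$,*

$$f(t)\le\int dk\,\log\det(|B(k,t)|+\delta)+Cv\delta^{-P}.$$

*Proof.* By (3.1) and (3.3),
$$|Z_\Lambda(t)|\le\det(|B|+\delta)\exp(Cv\delta^{-P}|\Lambda|).$$
This extends by continuity to the isolated values of $t$ at which $B$ is singular. Take logarithms, divide by $|\Lambda|$ and let $\Lambda\to\infty$. ∎

### 3.2 The tree expansion

*Proof of Proposition 2.1.* Choose a bounded open set $\mathcal O\supset\mathcal K$ whose closure still satisfies the hypothesis. Then $\|B^{-1}\|\le C$, and the symbol of $\mathcal C(s,s')$ is analytic and bounded in a fixed strip around real $k$. Its Fourier transform $\mathcal C^\infty$ on $\mathbb Z^d$ decays exponentially. By Poisson summation, the kernel in $\Lambda$ is the antiperiodization of $\mathcal C^\infty$. Hence

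$$|\mathcal C(s,s')(x,y)|\le Ce^{-c\operatorname{dist}(x,y)},\qquad|(\mathcal C-\mathcal C^\infty)(s,s')(x,y)|\le Ce^{-c\ell}\ \text{ if }|x-y|_\infty\le\ell/2.\tag{3.4}$$

Here $\operatorname{dist}$ is the distance on the torus.

*Convergence.* For vertices $\alpha\ne\alpha'$, multiply each entry of $\mathcal C_\xi$ that joins them by a variable $\sigma_{\alpha\alpha'}=\sigma_{\alpha'\alpha}$. Call the resulting determinant $\Psi(\sigma)$. The forest formula [1, 6] states that

$$\Psi(1)=\sum_{\mathcal F}\int_{[0,1]^{\mathcal F}}dh\,\Big(\prod_{l\in\mathcal F}\partial_{\sigma_l}\Psi\Big)(\sigma^h).$$

The sum runs over forests on $\{1,\dots,n\}$. The entry $\sigma^h_{\alpha\alpha'}$ is the minimum of $h$ along the path from $\alpha$ to $\alpha'$, and is zero if there is no such path. With unit diagonal, $\sigma^h$ is positive semidefinite, so it is a Gram matrix of unit vectors.

Each term factorizes over the components of the forest. Therefore the logarithm of the sum in (3.1) is, as a formal series, $|\Lambda|\sum_{n\ge1}a_{n,\Lambda}$, where

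$$a_{n,\Lambda}=\frac1{n!}\sum_{\mathcal F\text{ spanning tree}}\int_{x_1=0}\prod_\alpha d\xi_\alpha\,w(\xi_\alpha)\int dh\,\Big(\prod_{l\in\mathcal F}\partial_{\sigma_l}\Psi\Big)(\sigma^h).\tag{3.5}$$

Each derivative extracts one of at most $2P^2$ entries joining the ends of its line. The remaining minor is at most $C^n$ by (3.2). We sum over positions along the tree using (3.4). Since there are $n^{n-2}$ trees, $|a_{n,\Lambda}|\le(Cv)^n$.

For $Cv\le\frac12$, the series $\varphi_\Lambda=\sum_na_{n,\Lambda}$ converges uniformly. It is holomorphic in all variables, is $O(v)$, and gives the stated factorization.

*Finite-size error.* Define $a_n$ by (3.5) on $\mathbb Z^d$ with $\mathcal C^\infty$, and put $\varphi=\sum_na_n$. The bound (3.2) passes to $\mathcal C^\infty$, so $|a_n|\le(Cv)^n$. The orders $n>\sqrt\ell$ contribute $O(2^{-\sqrt\ell})$ to either series.

Let $n\le\sqrt\ell$, with $\ell$ large. If some vertex is farther than $\ell/8$ from the origin, the tree has total length at least $\ell/8$. Such terms contribute at most $C^ne^{-c\ell}$ to $a_{n,\Lambda}$ and to $a_n$.

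The remaining terms of the two sums correspond to each other. They involve at most $\ell^{dn}$ choices of positions, and their entries differ by at most $Ce^{-c\ell}$. Expanding the minors, we bound the total difference by $C^n\ell^{dn}(Pn)!\,e^{-c\ell}$. The prefactor is $e^{O(\sqrt\ell\log\ell)}$. Hence $|\varphi_\Lambda-\varphi|\le Ce^{-c\sqrt\ell}$.

*Independence of $z$.* Let $\vartheta\in\prod_j(2\pi/L_j)\mathbb Z$. The transformation $\psi_{x\rho}\mapsto e^{i\vartheta\cdot x}\psi_{x\rho}$ preserves the boundary conditions and $\varrho$. Because the interactions conserve particle number, it maps $H_\Lambda(\Phi^z)$ to $H_\Lambda(\Phi^{z+\vartheta})$.

Thus $Z_\Lambda(t,z+\vartheta)=Z_\Lambda(t,z)$, and every coefficient $a_{n,\Lambda}$ has the same periodicity. Letting $\Lambda\to\infty$ along suitable boxes, we see that $\varphi$ is invariant under translations of $z$ by $2\pi\mathbb Q^d$. Since $\varphi$ is holomorphic, $\nabla_z\varphi=0$. ∎

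### 3.3 The transfer operator

No smallness is assumed in this subsection.

**Lemma 3.3.** *Fix $t\in\mathbb C$ and $L_2,\dots,L_d$, and put $|S|=RL_2\cdots L_d$. There is a Hilbert–Schmidt operator $\mathsf T$ with $\|\mathsf T\|_2\le e^{\kappa(t)|S|}$ such that*

$$Z_\Lambda(t)=\operatorname{Tr}\mathsf T^n\qquad\text{whenever }L_1=nR,\ n\ge3.$$

*Proof.* Cut $\Lambda$ into $n$ slabs of thickness $R$ in the first direction. Identify each of them with the first slab $S$ by translation.

For $\alpha=(x,X)$ with $x\in S$, the copy of $\tau_xX$ based in slab $j$ has the form $\pm A_\alpha^{(j)}A_\alpha'^{(j+1)}$. The two factors are products, possibly empty, of creation and annihilation operators in slabs $j$ and $j+1$. They have the same parity $p_\alpha$, and the sign does not depend on $j$. Antiperiodicity means that

$$A_\alpha'^{(n+1)}=(-1)^{p_\alpha}A_\alpha'^{(1)}.\tag{3.6}$$

Let $c(s,\alpha)$ be the above sign multiplied by $-it\Phi_X'$ for $s<1$ and by $-\beta\Phi_X$ for $s>1$. Let $\Omega$ be the set of finite sequences $\omega=((s_i,\alpha_i))_i$ with $2>s_1>s_2>\dots>0$, including the empty sequence. Give $\Omega$ the measure $\prod_i|c(s_i,\alpha_i)|\,ds_i$, whose total mass is $e^{\kappa|S|}$. Let $\epsilon(\omega)$ be the phase of $\prod_ic(s_i,\alpha_i)$.

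Expanding both exponentials and sorting the terms by slab gives

$$Z_\Lambda=\int_{\Omega^n}\prod_jd\omega_j\,\epsilon(\omega_j)\operatorname{Tr}\Big(\varrho\,\mathcal T\prod_{j=1}^n\prod_{(s,\alpha)\in\omega_j}A_\alpha^{(j)}(s)A_\alpha'^{(j+1)}(s)\Big).$$

The argument $s$ is only a label. The symbol $\mathcal T$ orders the factors by decreasing label, with a minus sign for each exchange of two odd factors. Inside $\mathcal T$, factors may be permuted according to the same sign rule.

Let $\mathbf A^{(j)}(\omega)$ be the product of the $A^{(j)}_{\alpha_i}(s_i)$ in increasing order of $i$. Let $\mathbf A'^{(j)}(\omega)$ be the product of the $A'^{(j)}_{\alpha_i}(s_i)$ in decreasing order of $i$. Each pair $AA'$ is even, so the product inside $\mathcal T$ may be rewritten as

$$\mathbf A^{(1)}(\omega_1)\mathbf A'^{(2)}(\omega_1)\,\mathbf A^{(2)}(\omega_2)\cdots\mathbf A^{(n)}(\omega_n)\mathbf A'^{(n+1)}(\omega_n).$$

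Move the last factor to the front. Since the whole product is even, this costs a minus sign exactly when that factor is odd. The sign cancels the one in (3.6). We obtain $\prod_j\mathbf A'^{(j)}(\omega_{j-1})\mathbf A^{(j)}(\omega_j)$, with $\omega_0=\omega_n$.

Operators in different slabs commute or anticommute with precisely the signs used by $\mathcal T$. Hence $\mathcal T$ can be applied to each slab separately. Since $\varrho$ is a product of even density matrices, the trace factorizes over the slabs. Thus

$$Z_\Lambda=\int_{\Omega^n}\prod_jd\omega_j\,\mathsf T(\omega_{j-1},\omega_j),\qquad\mathsf T(\omega,\omega')=\epsilon(\omega')\operatorname{Tr}\big(\varrho_S\,\mathcal T\,\mathbf A'(\omega)\mathbf A(\omega')\big).$$

The kernel does not depend on $n$, and its modulus is at most $1$. Its Hilbert–Schmidt norm is therefore at most the mass of $\Omega$. ∎

**Lemma 3.4.** *Let $t_1,\dots,t_m\in\mathbb C$, let $\Lambda^1,\dots,\Lambda^m$ be divisible boxes, and let $\varepsilon>0$. There is a divisible box $\Lambda$, with $\ell$ as large as we please, such that*

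$$q_\Lambda(t_i)\le q_{\Lambda^i}(t_i)+\varepsilon\qquad(i=1,\dots,m).$$

*Proof.* It suffices to replace the first sides of all the $\Lambda^i$ by one arbitrarily large common value, at a cost of at most $\varepsilon/d$. We then repeat this in each of the other directions. Indices with $q_{\Lambda^i}(t_i)=\infty$ may be discarded.

Let $\mathsf T_i$ be the operator of Lemma 3.3 for $(t_i,\Lambda^i)$, and let $r_i$ be its spectral radius. Lidskii's theorem and Weyl's inequality [25] state that

$$\operatorname{Tr}\mathsf T_i^n=\sum_\lambda\lambda^n\quad(n\ge2),\qquad\sum_\lambda|\lambda|^2\le\|\mathsf T_i\|_2^2,$$

where eigenvalues are counted with algebraic multiplicity. If $\Lambda^i$ has sides $nR,L_2,\dots,L_d$, it follows that $|Z_{\Lambda^i}(t_i)|\le r_i^{n-2}e^{2\kappa(t_i)|S|}$. In particular $r_i>0$, and

$$q_{\Lambda^i}(t_i)\ge\frac{\kappa(t_i)|S|-\log r_i}{R\prod_{j\ge2}(L_j-2R)}.\tag{3.7}$$

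Each $\mathsf T_i$ has finitely many eigenvalues of modulus $r_i$. By Dirichlet's simultaneous approximation theorem, there are arbitrarily large $n'$ such that $\operatorname{Re}(\lambda/r_i)^{n'}\ge\frac12$ for all these eigenvalues and all $i$. The other eigenvalues contribute $o(r_i^{n'})$ to the trace. So $|\operatorname{Tr}\mathsf T_i^{n'}|\ge r_i^{n'}/4$ for all large $n'$ in this sequence.

Along this sequence, the upper limit of $q(t_i)$ for the box with first side $n'R$ is at most the right side of (3.7). ∎

### 3.4 The infinite-volume limit

We collect the facts about subharmonic functions that we need.

**Lemma 3.5.** *Let $u_n$ be subharmonic on $\mathbb C$.*

(i) *If the $u_n$ are locally uniformly bounded above and are bounded below at one point, then a subsequence converges in $L^1_{\rm loc}(\mathbb C)$ to a subharmonic function $u$. Along this subsequence, $\limsup u_n\le u$ everywhere.*

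(ii) *If $u_n\to u$ in $L^1_{\rm loc}(\mathbb C)$ with $u$ subharmonic, then $u_n\to u$ in $L^1_{\rm loc}(\mathbb R)$.*

(iii) *If entire functions $g_n$ converge locally uniformly to $g\not\equiv0$, then $\log|g_n|\to\log|g|$ in both spaces.*

(iv) *As $\Lambda\to\infty$, $|\Lambda|^{-1}\sum_{k\in\Lambda^*}\log|D(k,\cdot)|\to f_0$ in both spaces.*

*Proof.* Claim (i) is [14, Theorem 4.1.9].

For (ii), take a compact interval $J$ and a cutoff $\chi$ equal to $1$ near $J$. Write $u_n$ as the logarithmic potential of $\chi\nabla^2u_n/2\pi$ plus a function that is harmonic near $J$. The measures converge weakly. The map $\zeta\mapsto\log|\cdot-\zeta|$ is continuous into $L^1(J)$ and into $L^1_{\rm loc}(\mathbb C)$, so the potentials converge in both spaces. The harmonic parts then converge uniformly on $J$.

Claim (iii) follows from (i), (ii) and pointwise convergence away from the zeros of $g$. By (iii), the map $k\mapsto\log|D(k,\cdot)|$ is continuous into both spaces. Its Riemann sums therefore converge, which is (iv). ∎

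*Proof of Theorem 1.1.* (i): Lemma 3.4 with $m=1$ shows that $\inf_\Lambda q_\Lambda(t)=\liminf_{\Lambda\to\infty}q_\Lambda(t)$, over divisible boxes. This equals $\kappa(t)-f(t)$, because $\prod_j(L_j-2R)/|\Lambda|\to1$. Each $q_\Lambda$ is continuous with values in $[0,\infty]$, so the infimum is upper semicontinuous.

(ii): Let $(t_i)$ be a dense sequence in $\mathbb C$. By (i) and Lemma 3.4, there are divisible boxes $\Lambda_n\to\infty$ with

$$q_{\Lambda_n}(t_i)\le\kappa(t_i)-f(t_i)+1/n\qquad(i\le n).$$

Since $q_\Lambda\ge\kappa-f_\Lambda$, we get $f_{\Lambda_n}(t_i)\ge f(t_i)-1/n$.

The functions $f_{\Lambda_n}$ are subharmonic, with $f_{\Lambda_n}\le\kappa$ and $f_{\Lambda_n}(0)\ge-\beta\|\Phi\|$. By Lemma 3.5, every subsequence has a further subsequence that converges in both spaces to a subharmonic function $u$, and $u(t_i)\ge f(t_i)$ for all $i$. As $u$ is upper semicontinuous and $f$ is lower semicontinuous, $u\ge f$ everywhere.

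Passing to one more subsequence, we have convergence almost everywhere in $\mathbb C$ and almost everywhere in $\mathbb R$. At the points of convergence, $u\le f$ by the definition of $f$. Thus every subsequential limit equals $f$ in both spaces, and the whole sequence converges. ∎

*Proof of Theorem 1.2.* (i): Let $J$ be a compact real interval or a closed disc. For every divisible $\Lambda$ and $0<\delta\le1$, Theorem 1.1 (i) and Lemma 3.2 give, on $J$,

$$\kappa-\frac{|\Lambda|}{\prod_j(L_j-2R)}(\kappa-f_\Lambda)\le f\le\int dk\,\log\det(|B(k,\cdot)|+\delta)+Cv\delta^{-P}.$$

Let $v\to0$ with $\Lambda$ and $\delta$ fixed. By Lemma 3.5 (iii), $f_\Lambda$ converges in $L^1(J)$ to the Riemann sum in Lemma 3.5 (iv). Next let $\Lambda\to\infty$ and $\delta\to0$. The lower bound converges to $f_0$ in $L^1(J)$ by Lemma 3.5 (iv), and the upper bound does so by monotone convergence. Hence $\|f-f_0\|_{L^1(J)}\to0$.

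(ii): Apply Proposition 2.1 with $\mathcal K=J\times\{0\}$. Near $J$ it gives $Z_\Lambda\ne0$ and $f_\Lambda\to f_0+\operatorname{Re}\varphi(\cdot,0)$, which is real analytic. ∎

## Supplementary List of Notations

| Notation | Description | Reference |
|---|---|---|
| $\ell$ | shortest side of the box | Subsection 1.2 |
| $f,\ f_0$ | interacting and free dynamical free energy | Subsection 1.2 |
| $\kappa,\ q_\Lambda$ | quantities in the infimum formula | Subsection 1.2 |
| $v$ | size of the perturbation | Subsection 1.2 |
| $D,\ \nu$ | free amplitude at one momentum, dynamical Luttinger volume | Subsection 1.2 |
| $\varphi$ | interaction part of the complex free energy | Proposition 2.1 |
| $\mathsf T$ | transfer operator | Lemma 3.3 |
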